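# Metastability of spiking neurons with leakage: the whole survival phase, every dimension, and arbitrary graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** André proved that, for a chain of spiking neurons with a sufficiently small leak rate, the normalized extinction time is asymptotically exponential. We prove this on cubes of $\mathbb Z^d$, for every $d$ and every leak rate below the critical one, with an error that is optimal up to a polynomial factor. We show that it fails above the critical rate. Below the one-dimensional critical rate we prove it for every growing sequence of connected graphs. For small leak rates we also prove it for sigmoid and linear activation functions on all connected graphs of bounded degree.

## 1. Introduction

### The model

Each vertex $x$ of a connected graph $G=(V,E)$ is a neuron with a potential $X(x)\in\{0,1,2,\dots\}$. It is *active* if $X(x)>0$.

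- At rate $\phi(X(x))$ it *spikes*: its potential is reset to $0$ and the potential of each neighbour increases by one.
- At rate $\gamma>0$ it *leaks*: its potential is reset to $0$.

Except in Theorem 3, we take $\phi(k)=\mathbf 1_{\{k>0\}}$.

For finite $G$, let $n=|V|\ge2$ and let $D$ be the diameter. Start with all potentials equal to $1$, and let $\tau_G$ be the first time at which no neuron is active. Put
$$\mu_G=\mathbb E\tau_G,\qquad \rho_G=\sup_{t\ge0}\big|\mathbb P(\tau_G>t\mu_G)-e^{-t}\big|.$$
Thus $\rho_G\to0$ means that $\tau_G/\mu_G$ converges in law to $\mathrm{Exp}(1)$.

Let $\gamma_c(d)$ be the supremum of the $\gamma$ for which, on $\mathbb Z^d$ with all neurons initially active, the probability that the origin is active at time $t$ does not tend to $0$.

### Previous results

Ferrari, Galves, Grigorescu and Löcherbach [FGGL] introduced the model and proved $0<\gamma_c(1)<\infty$. André [A1] proved $\rho_G\to0$ on segments for $\gamma<\gamma_c'$, without a rate. Here $\gamma_c'\le\gamma_c(1)$ is the critical value of the dual process on a half-line. He later proved convergence of time averages for this system [A2]. André and Planche [AP] proved $\tau_G/\mu_G\to1$ on segments for $\gamma>1$, and $\rho_G\to0$ on complete graphs for all $\gamma$. Related mean-field models are treated in [La, LM].

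Romaro, Najman and André [RNA] conjectured that the two limit laws on segments hold throughout $\gamma<\gamma_c(1)$ and $\gamma>\gamma_c(1)$, respectively. They gave numerical evidence for both laws in dimensions 2 and 3, and for linear and sigmoid $\phi$. The extension to sigmoid $\phi$ and random graphs was proposed in [A1], where a proof is described as probably out of reach.

For the contact process, the exponential law is known on cubes [M1] and on general graphs [MMVY, SV1], and the growth constant on cubes is known to exist [M2, SV2]. Those theorems do not cover the present model. It is not self-dual, and an additional spike can destroy a connection as well as create one.

### New results

**Theorem 1 (cubes).** Let $d\ge1$, $Q_N=\{1,\dots,N\}^d$ and $n=N^d$. Write $\tau_N,\mu_N,\rho_N$ for the quantities associated with $Q_N$.

(a) If $\gamma<\gamma_c(d)$, there are $\kappa,c,C\in(0,\infty)$ such that $n^{-1}\log\mu_N\to\kappa$ and, for large $N$,
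$$\frac{c}{\mu_N}\le\rho_N\le\frac{Cn^6}{\mu_N}.$$
In particular, $\rho_N=e^{-(\kappa+o(1))N^d}$.

(b) If $\gamma>\gamma_c(d)$, then $\tau_N/\mu_N\to1$ in probability, and $\mu_N/\log n$ has a limit in $(0,\infty)$.

(c) $\gamma_c'=\gamma_c(1)$.

**Theorem 2 (arbitrary graphs).** The following bounds hold for every finite connected graph, with $C$ depending only on $\gamma$.

(a) For every $\gamma>0$, we have $\rho_G\le Cn^6e^{2(1+\gamma)D}/\mu_G$.

(b) If $\gamma<\gamma_c(1)$, then $\rho_G\le C\mu_G^{-1/4}$. Consequently $\rho_G\to0$ along every sequence of connected graphs with $n\to\infty$.

Part (b) needs no degree assumption, and Theorem 1(b) shows that its threshold cannot be raised. Part (a) shows that, on graphs of diameter $O(\log n)$, a superpolynomial mean forces the exponential law at any leak rate.

**Theorem 3 (other activation functions).** Let $\phi(0)=0$ and $0<\alpha\le\beta$. Suppose that either $\alpha\le\phi(k)\le\beta$ for all $k\ge1$, or $\alpha k\le\phi(k)\le\beta k$ for all $k\ge1$. For each $\Delta$ there is $\gamma_0(\alpha,\beta,\Delta)>0$ such that, if $\gamma<\gamma_0$, then $\rho_G\to0$ along every sequence of connected graphs with degrees at most $\Delta$ and $n\to\infty$.

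No monotonicity of $\phi$ is required. The theorem covers the sigmoid and linear functions of [RNA], on cubes and on every connected realization of a random regular graph of fixed degree.

We do not treat the critical point $\gamma=\gamma_c(d)$, and we do not identify the optimal $\gamma_0$ in Theorem 3.

The main new tool is Lemma 2. It shows that the process and its dual are unlikely both to survive without meeting, and it uses neither planarity nor positive correlations. Section 5 adapts the Bezuidenhout–Grimmett construction. Other borrowed ideas are credited where they are used.

## 2. Preliminaries

The constants $c,C$ may change from line to line. They never depend on the size of the graph.

### Graphical construction

Give each vertex independent Poisson processes of *spike marks*, at rate $1$, and *leak marks*, at rate $\gamma$. Let $\mathcal N(x)$ be the set of neighbours of $x$. A mark at $x$ acts on sets as follows.

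| Mark | Forward map on $A$ | Dual map on $B$ |
|---|---|---|
| leak | $A\setminus\{x\}$ | $B\setminus\{x\}$ |
| spike | $(A\setminus\{x\})\cup\mathcal N(x)$ if $x\in A$; otherwise $A$ | $B\cup\{x\}$ if $B\cap\mathcal N(x)\neq\emptyset$; otherwise $B\setminus\{x\}$ |

Let $\Phi_{s,t}$ apply the forward maps of the marks in $(s,t]$ in chronological order. Let $\Psi_{s,t}$ apply their dual maps in reverse order. Checking one mark at a time gives the duality of [FGGL]:
$$\Phi_{s,t}(A)\cap B\ne\emptyset\iff A\cap\Psi_{s,t}(B)\neq\emptyset .$$

The set of active neurons is $\xi^A_t=\Phi_{0,t}(A)$. The dual process $\zeta^B_t$ is obtained by applying the dual maps in chronological order. Thus $s\mapsto\Psi_{T-s,T}(B)$ is a version of $\zeta^B$. By duality, $\gamma_c(d)$ is the critical value for the survival of $\zeta^{\{0\}}$ on $\mathbb Z^d$.

All these maps preserve unions, so both processes are additive and monotone in the initial set. Adding leak marks decreases them. The process *restricted* to a subgraph $K$ is the process on $K$ built from the same marks. It is contained in the unrestricted process.

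For a finite connected graph $K$, define, using the processes on $K$,
$$\delta_K(u)=\min_{x,y\in K}\mathbb P(y\in\xi_u^{\{x\}})=\min_{x,y\in K}\mathbb P(y\in\zeta_u^{\{x\}}).$$

### Elementary bounds

If $\operatorname{dist}(x,y)=k\le u$, following the activity along a geodesic gives
$$\mathbb P(y\in\xi_u^{\{x\}})=\mathbb P(x\in\zeta_u^{\{y\}})\ge e^{-(1+\gamma)u}\frac{u^k}{k!}\ge e^{-(1+\gamma)u}.\tag{1}$$

We also use the following filling property.

**(F)** On a fixed finite connected graph, $\zeta$ started from one site occupies every site at time $u$ with a probability bounded below, uniformly for $u$ in a compact subset of $(0,\infty)$.

Indeed, give the initial site no mark, and give every other site a single mark, a spike mark, in order of distance from the initial site.

Let $S(t)=\mathbb P(\tau_G>t)$. Monotonicity gives $S(s+t)\le S(s)S(t)$, so $\mu_G\le t\sum_{k\ge0}S(t)^k$. Hence
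$$\mathbb P(\tau_G\le t)\le t/\mu_G.\tag{2}$$
Each neuron stays active until its first mark. The system dies during a unit interval if every vertex has a leak mark and no spike mark in it. These two facts give
$$\frac{\log n}{1+\gamma}\le\mu_G\le e^{C_1n},\qquad C_1=C_1(\gamma).\tag{3}$$

### Poisson inequalities

Let $\omega$ be a Poisson process with finite intensity measure $\nu$, let $f$ be bounded, and put $\nabla_zf=f(\omega+\delta_z)-f(\omega)$. We use three standard results [LP, Theorems 4.1, 18.7 and 20.4].

- **Mecke formula.** For measurable $U$, $\operatorname{Cov}(f,\omega(U))=\int_U\mathbb E\nabla_zf\,\nu(dz)$.
- **Poincaré inequality.** $\operatorname{Var}f\le\int\mathbb E(\nabla_zf)^2\,\nu(dz)$.
- **Harris–FKG inequality.** Two bounded functions, both increasing in the points of $U$ and decreasing in the points outside $U$, have nonnegative covariance.

## 3. The process meets its dual

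In this section $G$ is finite and $\mu=\mu_G$. Define the event
$$\mathrm{Miss}_T(A,B)=\{\Phi_{0,T}(A)\ne\emptyset,\ \Psi_{0,T}(B)\neq\emptyset,\ \Phi_{0,T}(A)\cap B=\emptyset\},$$
and put $b(T)=\max_{A,B\subset V}\mathbb P(\mathrm{Miss}_T(A,B))$.

**Lemma 1.** For every $T>0$, we have $\rho_G\le T/\mu+b(T)$.

*Proof.* We compare $S$ with its equilibrium transform $R(s)=\mu^{-1}\int_s^\infty S(t)\,dt$, a standard device in exponential approximation [PR].

Fix $s\ge T$ and $t\ge0$. Put $A=\Phi_{0,s-T}(V)$ and $B=\Psi_{s,s+t}(V)$. These two sets and the marks in $(s-T,s]$ are independent. The event $\{\tau_G>s,\ B\ne\emptyset\}$ has probability $S(s)S(t)$ and contains $\{\tau_G>s+t\}$.

On the difference of these two events, either $\Psi_{s-T,s}(B)=\emptyset$, or the event $\mathrm{Miss}_T(A,B)$ occurs for the marks in $(s-T,s]$. Therefore
$$0\le S(s)S(t)-S(s+t)\le S(t)-S(t+T)+b(T)S(t).$$
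Integrate over $t$ and divide by $\mu$. The function $g=S-R$ then satisfies
$$0\le g(s)\le T/\mu+b(T).$$
This also holds for $s<T$, since then $0\le g(s)\le1-R(T)\le T/\mu$.

Solving $R'=-(R+g)/\mu$ with $R(0)=1$ gives
$$S(s)-e^{-s/\mu}=g(s)-\frac1\mu\int_0^se^{-(s-r)/\mu}g(r)\,dr .$$
The right side is a difference of two numbers in $[0,T/\mu+b(T)]$. ∎

The next lemma is in the spirit of the uniqueness argument of Aizenman, Kesten and Newman [AKN]. Connection events are not monotone in the spike marks. However, inserting a spike mark is always at least as good as inserting a leak mark, and this is enough to control the total influence of all marks.

**Lemma 2.** Let $K$ be a connected subgraph of $G$, let $A,B\subset V$, and let $0<u<T$. Let $f$ be the indicator of $\{\Phi_{0,T}(A)\cap B\neq\emptyset\}$, and put
$$H_s=\{\Phi_{0,s}(A)\cap K\ne\emptyset,\ \Psi_{s+u,T}(B)\cap K\neq\emptyset\}.$$
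Then, with $C_0=\frac12\big(1+(2+\gamma)/\sqrt\gamma\big)$,
$$\int_0^{T-u}\mathbb P(H_s,\ f=0)\,ds\le C_0\,\frac{u}{\delta_K(u)}\sqrt{|K|\,T}.$$

*Proof.* Let $f^+_{z,t}$ and $f^-_{z,t}$ be the values of $f$ after inserting at $(z,t)$ a spike mark and a leak mark, respectively. Define
$$I(t)=\sum_{z\in K}\mathbb E\big[|f^+_{z,t}-f|+\gamma|f^-_{z,t}-f|\big].$$

The output of a leak map is contained in its input, and also in the output of the spike map at the same site. By monotonicity, $f^-\le f$ and $f^-\le f^+$. Hence
$$|f^+-f|\le(f^+-f^-)+(f-f^-)=(f^+-f)+2(f-f^-).$$

Let $N^+$ and $N^-$ count the spike and leak marks in $K\times(0,T]$. The Mecke formula, Cauchy–Schwarz and $\operatorname{Var}f\le1/4$ give
$$\sum_{z\in K}\int_0^T\mathbb E(f^+_{z,t}-f)\,dt=\operatorname{Cov}(f,N^+)\le\tfrac12\sqrt{|K|T},$$
$$\gamma\sum_{z\in K}\int_0^T\mathbb E(f-f^-_{z,t})\,dt=-\operatorname{Cov}(f,N^-)\le\tfrac12\sqrt{\gamma|K|T}.$$
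Consequently,
$$\int_0^TI(t)\,dt\le C_0\sqrt{|K|T}.\tag{4}$$

Fix $s$. Let $\mathcal G$ be generated by all marks outside $K\times(s,s+u]$, and put $p=\mathbb E[f\mid\mathcal G]$. The event $H_s$ belongs to $\mathcal G$. On $H_s$, choose $x\in\Phi_{0,s}(A)\cap K$ and $y\in\Psi_{s+u,T}(B)\cap K$. If the process restricted to $K$, started from $x$ at time $s$, contains $y$ at time $s+u$, then $f=1$. So $p\ge\delta_K(u)$ on $H_s$.

The Poincaré inequality, applied conditionally on $\mathcal G$, now gives
$$\delta_K(u)\,\mathbb P(H_s,f=0)\le\mathbb E[p(1-p)]=\mathbb E\operatorname{Var}(f\mid\mathcal G)\le\int_s^{s+u}I(t)\,dt .$$
Integrate over $s$ and use (4). ∎

**Corollary 3.** For every $\gamma>0$ and $u\ge1$,
$$\rho_G\le C(\gamma)\,\frac{n^4}{\mu_G}\Big(\frac{u}{\delta_G(u)}\Big)^2 .$$

*Proof.* Take $K=G$ in Lemma 2 and write $\delta=\delta_G(u)$. The event $\mathrm{Miss}_T(A,B)$ implies $H_s\cap\{f=0\}$ for every $s$. Thus, for $T\ge2u$,
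$$b(T)\le2C_0(u/\delta)\sqrt{n/T}.$$

Put $b^*(T)=\max_A\mathbb P\big(\Phi_{0,T}(A)\notin\{\emptyset,\Phi_{0,T}(V)\}\big)$. Duality gives $b\le b^*$. A union bound over singletons $B$ gives $b^*\le nb$.

The function $b^*$ is submultiplicative. Indeed, suppose its defining event holds at time $s+t$. Then it holds at time $s$, and $A'=\Phi_{0,s}(A)$ satisfies
$$\emptyset\ne\Phi_{s,s+t}(A')\subsetneq\Phi_{0,s+t}(V)\subset\Phi_{s,s+t}(V).$$
The Markov property therefore gives $b^*(s+t)\le b^*(s)b^*(t)$.

For $T_1=(2eC_0u/\delta)^2n^3$ we have $b^*(T_1)\le e^{-1}$, so $b(jT_1)\le e^{-j}$. Take $j=\lceil C_1n\rceil$. By (3), $b(jT_1)\le1/\mu$. Lemma 1 gives $\rho_G\le(jT_1+1)/\mu$. ∎

**Proof of Theorem 2(a).** Apply Corollary 3 with $u=D\le n$, and bound $\delta_G(D)$ by (1). ∎

## 4. A contour estimate

Let $m\ge2$. Suppose that the sites of $\mathcal R=\{1,\dots,m\}\times\{0,\dots,M\}$ are randomly open or closed, with
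$$\mathbb P(\text{all sites of }F\text{ are closed})\le\varepsilon^{|F|}\quad\text{for all }F\subset\mathcal R.\tag{5}$$
Declare a deterministic set of sites in row $0$ *wet*. Recursively, $(j,k+1)$ is wet if some $(i,k)$ with $|i-j|\le1$ is wet and open. All other sites are *dry*. We include the standard Peierls argument in the form we need.

**Lemma 4.** There is an absolute constant $\varepsilon_0>0$ such that the following hold for $\varepsilon\le\varepsilon_0$.

(i) If $(i_0,0)$ is wet and $4m+1\le M\le e^m$, then each site $(i_1,M)$ is wet with probability at least $1/2$.

(ii) If all of row $0$ is wet, then row $M$ is entirely dry with probability at most $2M(4\varepsilon^{1/24})^m$.

*Proof.* For (i), we may assume that $(i_0,0)$ is the only wet site in row $0$. The wet set is connected in the nearest-neighbour graph $\mathcal R$.

Suppose $(i_1,M)$ is dry. Its dry component and the complement of that component are both connected. By planar duality, the edges between them are crossed by a self-avoiding dual path $\Gamma$. The sites $(i_0,0)$ and $(i_1,M)$ divide the boundary of $\mathcal R$ into a left arc and a right arc. The path $\Gamma$ runs from the left arc to the right arc, with wet sites on its right and dry sites on its left.

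Let $\Gamma$ have $\ell$ steps, of which $n_E$ go east, $n_W$ go west and $n_V$ are vertical. An east step forces the site below it to be closed. Two consecutive vertical steps force the lower of their two wet sites to be closed. Let $q$ be the number of east steps plus the number of such pairs. Each site is counted at most three times. The vertical steps form at most $n_E+n_W+1$ runs, so
$$\ell\le q+n_E+2n_W+1.$$

Unless $\Gamma$ joins the top and bottom sides, its horizontal displacement is positive. Then $n_W\le n_E-1$ and $\ell\le4q$. If it does join them, then $\ell\ge M+1\ge4m+2$ and $n_W\le n_E+m$, which gives $\ell\le8q$. In every case $\Gamma$ forces at least $\ell/24$ specified sites to be closed.

If $\ell<m$, then $\Gamma$ cannot join opposite sides. Its starting point is therefore within sup-distance $\ell$ of $(i_0,0)$ or $(i_1,M)$, which leaves at most $8\ell^2$ choices. For any $\ell$ there are at most $2(m+M)$ choices. With $\eta=4\varepsilon^{1/24}$, the failure probability is at most
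$$\sum_{\ell\ge1}8\ell^2\eta^\ell+2(m+e^m)\sum_{\ell\ge m}\eta^\ell .$$
For small $\varepsilon_0$ this is at most $1/2$, uniformly in $m$.

For (ii), use the dry component containing row $M$. Its contour joins the left side to the right side and has $M$ possible starting points. The probability is at most $M\sum_{\ell\ge m}\eta^\ell\le2M\eta^m$. ∎

## 5. Connections in a cube for every $\gamma<\gamma_c(d)$

Throughout this section $\gamma<\gamma_c(d)$. We work with $\zeta$ because it has the following property.

**(PA)** On a finite graph, decreasing events of the trajectory of $\zeta$, started from a deterministic set, are positively correlated.

To see this, replace the spike marks at $x$ by two independent families of rate $1$. A mark of the first family occupies $x$ if a neighbour is occupied, and otherwise does nothing. A mark of the second family vacates $x$ if no neighbour is occupied, and otherwise does nothing. The generator is unchanged and all maps are monotone. The trajectory is increasing in the first family, and decreasing in the second family and in the leak marks. Harris–FKG gives (PA).

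Since (PA) concerns only the law of the trajectory, we now return to the original marks.

Write $\Lambda_r=[-r,r]^d\cap\mathbb Z^d$. The next lemma follows Bezuidenhout and Grimmett [BGri], as presented in [Li, §I.2]. Their method was extended to attractive spin systems in [BGra].

**Lemma 5.** For each $\varepsilon\in(0,1)$ there are integers $1\le r\le L$ and a time $T\ge2$ with the following property. For $\zeta$ started from $\Lambda_r$ and restricted to $\Lambda_{2L}$, each of these events has probability at least $1-\varepsilon$:

- **(top)** $\zeta_T\supset x+\Lambda_r$ for some $x\in[0,L]^d$;
- **(side)** $\zeta_t\supset x+\Lambda_r$ for some $t\le T$ and some $x\in\{L\}\times[0,L]^{d-1}$.

*Proof.* Put $q=d2^d$, and choose $\eta\in(0,1/9)$ with $(2\sqrt\eta)^{1/q}\le\varepsilon/2$.

*Step 1: choice of $r$.* By spatial ergodicity of the marks, almost surely $\zeta^{\{x\}}$ survives for some $x\in\mathbb Z^d$. We can therefore fix $r$ such that $\zeta^{\Lambda_r}$ dies with probability at most $\eta$. Let $M$ be large, depending on $r$ as specified in Step 4.

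*Step 2: the boundary of a large space-time box is well occupied.* For $\ell>r$, let $\zeta^\ell$ start from $\Lambda_r$ and be restricted to $\Lambda_\ell$. Define
$$Y=|\zeta^\ell_t|,\qquad W=\int_0^t|\zeta^\ell_s\cap(\Lambda_\ell\setminus\Lambda_{\ell-1})|\,ds .$$
Let $\mathcal F_{\ell,t}$ be generated by the marks in $\Lambda_\ell\times[0,t]$.

Given $\mathcal F_{\ell,t}$, with probability at least $e^{-dW}$ no site outside $\Lambda_\ell$ has a spike mark before time $t$ while adjacent to $\zeta^\ell$. In that case the unrestricted process equals $\zeta^\ell$ up to time $t$. With $j$ occupied sites, deaths occur at rate at least $\gamma j$ and births at rate at most $2dj$. Hence
$$\mathbb P(\zeta^{\Lambda_r}\text{ dies}\mid\mathcal F_{\ell,t})\ge e^{-dW}\Big(\frac{\gamma}{\gamma+2d}\Big)^{Y}.$$

As $\min(\ell,t)\to\infty$, the left side converges in $L^2$ to the indicator of extinction. So $\mathbb P(Y+W\le2M,\ \text{survival})\to0$. There is therefore $\ell_0$ such that
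$$\mathbb P(Y+W\le2M)\le2\eta\qquad\text{for all }\ell,t\ge\ell_0.\tag{6}$$

*Step 3: choice of the box.* Fix $\ell\ge\ell_0$ so large that $\mathbb P(W>0)\le\eta$ at $t=\ell_0$. By (6), $\mathbb P(Y\le M)\le3\eta<\sqrt\eta$ at that time. For this $\ell$, the probability $\mathbb P(Y\le M)$ is continuous in $t$ and tends to $1$. Fix $t\ge\ell_0$ at which it equals $\sqrt\eta$. Then (PA) and (6) give $\mathbb P(W\le M)\le2\sqrt\eta$.

Let $Y_+$ be the contribution of $[0,\ell]^d$ to $Y$. Let $W_+$ be the contribution of $F=\{\ell\}\times[0,\ell]^{d-1}$ to $W$. The cube and its boundary are covered by at most $q$ symmetric copies of these two sets, respectively. By (PA) and symmetry,
$$\mathbb P(Y_+\le M/q)^q\le\mathbb P(Y\le M),\qquad \mathbb P(W_+\le M/q)^q\le\mathbb P(W\le M).$$
So each of $Y_+$ and $W_+$ exceeds $M/q$ with probability at least $1-\varepsilon/2$.

*Step 4: growing a full cube.* Put $L=\ell+r+1$ and $T=t+2$, and condition on $\mathcal F_{\ell,t}$. The constants in this step depend only on $r,d,\gamma$.

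Among the sites counted by $Y_+$, at least $Y_+/(2r+1)^d$ have pairwise disjoint cubes $x+\Lambda_r$. By (F), each of these sites independently fills its cube at time $T$ with probability at least $c$. Thus (top) fails with conditional probability at most $e^{-cY_+}$.

For $x\in F$ and an integer $j\in[0,t)$, let $w(x,j)$ be the measure of the set of times $s\in(j,j+1]$ with $s\le t$ and $x\in\zeta_s^\ell$. Let $E(x,j)$ be the event that both of the following hold:

- the site $x+e_1$ has exactly one mark in $(j,j+1]$, and it is a spike mark at one of those times;
- the process started from $x+e_1$ at time $j+1$, restricted to $x+(r+1)e_1+\Lambda_r$, fills that cube at time $j+2$.

This event implies (side). The cube lies outside $\Lambda_\ell$, so (F) shows that the event has conditional probability at least $c\,w(x,j)$.

Group the pairs $(x,j)$ by $x$ modulo $2r+1$ and $j$ modulo $2$. Within a group, the events use disjoint sets of marks. In some group the weights $w(x,j)$ sum to at least $cW_+$. Thus (side) fails with conditional probability at most $e^{-cW_+}$.

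All the cubes used lie in $\Lambda_{2L}$. Choosing $M$ with $e^{-cM/q}\le\varepsilon/2$ completes the proof. ∎

**Proposition 6.** There are $c,C,N_0$ such that, for $N\ge N_0$ and $n=N^d$, we have $Cn\le e^{cn}$ and
$$\delta_{Q_N}(u)\ge c\qquad\text{for all }u\in[Cn,e^{cn}].$$

*Proof.* Choose $\varepsilon$ with $(12\sqrt\varepsilon)^{1/17^d}\le\varepsilon_0$, and take $r,L,T$ from Lemma 5.

A *seed near $z$* is a fully occupied cube $x+\Lambda_r$ with $|x-z|_\infty\le L$. Call a set $A$ *good at $z$* if $\zeta$, started from $A\cap(z+\Lambda_{3L})$ and restricted to $z+\Lambda_{3L}$, has a seed near $z$ at some time in $[0,T]$ with probability at least $1-\sqrt\varepsilon$. This resembles the "lit" configurations of [SV1]. Goodness is increasing in $A$. A set containing a seed near $z$ is good at $z$, and a set good at $z$ meets $z+\Lambda_{3L}$.

*Claim.* Let $A$ be good at $z$, and let $z'\in\{z,z\pm Le_i\}$. The process started from $A\cap(z+\Lambda_{4L})$ and restricted to $z+\Lambda_{4L}$ is good at $z'$ at time $2T$ with probability at least $1-4\sqrt\varepsilon$.

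To prove the claim, first wait for a seed near $z$. One appears by time $T$, except with probability $\sqrt\varepsilon$. Its centre differs from $z'$ by at most $2L$ in coordinate $i$ and by at most $L$ in the others.

Apply (side) to this seed along axis $i$, reflected so that every coordinate moves towards $z'$. Coordinate $i$ moves by exactly $L$ and the others by at most $L$, so the new seed is near $z'$. By the strong Markov property, the first time $\sigma$ at which there is a seed near $z'$ satisfies $\mathbb P(\sigma\le2T)\ge1-\sqrt\varepsilon-\varepsilon$.

On $\{\sigma\le2T\}$, start from this seed a process restricted to $z'+\Lambda_{3L}\subset z+\Lambda_{4L}$. Apply (top) twice, each time reflected towards $z'$. With probability at least $1-2\varepsilon$, there are seeds near $z'$ at times $\sigma+T$ and $\sigma+2T$. One of these times lies in $[2T,3T]$.

If the state of this last process at time $2T$ is not good at $z'$, then the conditional probability of having no seed near $z'$ during $[2T,3T]$ exceeds $\sqrt\varepsilon$. So that state fails to be good with probability at most $2\sqrt\varepsilon$. This proves the claim.

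*Comparison with percolation.* The points $z\in L\mathbb Z^d$ with $z+\Lambda_{4L}\subset Q_N$ form a cubic grid. List them along a Hamiltonian path $z_1,\dots,z_m$ of that grid. For large $N$ we have $cn\le m\le n$, and every site of $Q_N$ is within sup-distance $5L$ of some $z_i$.

Fix $x,y\in Q_N$, within this distance of $z_{i_0}$ and $z_{i_1}$ respectively. Run $\zeta$ on $Q_N$ from $\{x\}$. By (F), $\zeta_1\supset z_{i_0}+\Lambda_r$ with probability at least $c$. Condition on this event, and put $t_k=1+2Tk$.

Declare $(i,k)$ closed if both of the following hold:

- $\zeta_{t_k}$ is good at $z_i$;
- the process restarted from $\zeta_{t_k}\cap(z_i+\Lambda_{4L})$, restricted to that box, fails at time $t_{k+1}$ to be good at some $z_j$ with $|j-i|\le1$.

Given the marks up to time $t_k$, this has probability at most $12\sqrt\varepsilon$, and sites with disjoint boxes are independent. Each box meets at most $17^d$ of the boxes. Conditioning row by row proves (5) with parameter $\varepsilon_0$.

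Take $(i_0,0)$ as the initial wet site. By induction, if $(i,k)$ is wet, then $\zeta_{t_k}$ is good at $z_i$.

For $u\in[Cn,e^{cn}]$, with $C$ large and $c$ small, the integer $M=\lfloor(u-2)/(2T)\rfloor$ lies in $[4m+1,e^m]$. By Lemma 4(i), $\zeta_{t_M}$ meets $z_{i_1}+\Lambda_{3L}$ with probability at least $1/2$. Finally, $u-t_M\in[1,1+2T]$. Applying (F) in $Q_N\cap(z_{i_1}+\Lambda_{5L})$ gives $y\in\zeta_u$ with conditional probability at least $c$. ∎

## 6. Proof of Theorem 1

### Part (a)

Proposition 6 with $u=e^{cn}$ gives $\mu_N\ge ce^{cn}$. With $u=Cn$, Proposition 6 and Corollary 3 give $\rho_N\le R_N/\mu_N$, where $R_N=Cn^6\ge1$.

Extinction requires a mark at every site, so $\mathbb P(\tau_N\le t)\le((1+\gamma)t)^n$. Take $t=e^{-2C_1}/(1+\gamma)$. By (3), for large $N$,
$$\rho_N\ge1-e^{-t/\mu_N}-\mu_N^{-2}\ge c/\mu_N .$$

For the growth constant we use approximate supermultiplicativity, as in [SV2]. For large $N$ we have $4R_N\le\mu_N$, and hence
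$$\mathbb P(\tau_N\le4R_N)\ge1-e^{-4R_N/\mu_N}-R_N/\mu_N\ge1/\mu_N .$$
The cube $Q_N$ contains $\lfloor N/M\rfloor^d$ disjoint copies of $Q_M$. The processes restricted to them are independent, and all are extinct by time $\tau_N$. By (2),
$$1/\mu_N\le(4R_N/\mu_M)^{\lfloor N/M\rfloor^d}.$$

The numbers $a_N=N^{-d}\log\mu_N$ eventually lie in $[c,C_1]$. For large $M$, the last display gives
$$a_N\ge a_M-C\frac{\log M}{M}\qquad\text{whenever }M^2\le N\le M^4 .$$
Iterate along $M,M^2,M^4,\dots$. The errors sum to $O(\log M/M)$, so the same inequality holds for all $N\ge M^2$ with a larger $C$. Therefore $\liminf a_N\ge\limsup a_M$. ∎

### Part (c)

Let $d=1$ and $\gamma<\gamma_c(1)$. By Proposition 6, the dual process on a half-line, started from its endpoint, is alive at time $e^{cN}$ with probability at least $c$, for all large $N$. It therefore survives with positive probability. Thus $\gamma'_c\ge\gamma_c(1)$. The reverse inequality follows by restriction. ∎

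### Part (b)

We first prove exponential decay by the method of Swart [Sw], which is developed for general additive systems in [CS]. Work on $\mathbb Z^d$ and put $Z_T=\int_0^T\mathbb E|\zeta_t^{\{0\}}|\,dt$.

Suppose that $Z_T\to\infty$. For finite $B$, define
$$h_T(B)=Z_T^{-1}\int_0^T\mathbb E|\zeta^B_t|\,dt.$$
Then $h_T(\emptyset)=0$ and $h_T(\{0\})=1$. By additivity, adding a site to $B$ increases $h_T(B)$ by an amount in $[0,1]$. If $\mathcal L_\gamma$ is the generator of $\zeta$, the backward equation gives $\mathcal L_\gamma h_T(B)\ge-|B|/Z_T$.

Let $h$ be a pointwise limit of $h_T$ along a sequence $T\to\infty$. Since $\mathcal L_\gamma h(B)$ is a finite sum, $\mathcal L_\gamma h\ge0$. This says that $U\ge\gamma J+J'$, where
$$U=\sum_{x\notin B,\ \mathcal N(x)\cap B\ne\emptyset}\big(h(B\cup\{x\})-h(B)\big),\qquad J=\sum_{x\in B}\big(h(B)-h(B\setminus\{x\})\big),$$
and $J'\le J$ is the contribution to $J$ of the isolated sites of $B$.

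Take $\gamma'\in(\gamma_c(d),\gamma)$ and put $e^\theta=(1+\gamma)/(1+\gamma')$. Since $J'\le J$, we have $e^\theta(\gamma'J+J')\le\gamma J+J'$. Convexity of the exponential then gives
$$e^{\theta h(B)}\,\mathcal L_{\gamma'}e^{-\theta h}(B)\le(1-e^{-\theta})\big[e^\theta(\gamma'J+J')-U\big]\le0 .$$
So at leak rate $\gamma'$, the process $e^{-\theta h(\zeta_t)}$ is a bounded supermartingale. The extinction probability from $\{0\}$ is thus at most $e^{-\theta}<1$. This contradicts $\gamma'>\gamma_c(d)$.

Hence $Z_T$ is bounded, and $\mathbb E|\zeta_t^{\{0\}}|<1$ for some $t$. By additivity this mean is submultiplicative, so it decays exponentially.

We conclude as in [AP]. The function $p(t)=\mathbb P(\zeta_t^{\{0\}}\neq\emptyset)$ is positive and supermultiplicative, and it decays exponentially. By Fekete's lemma there is $\lambda\in(0,\infty)$ such that
$$p(t)=e^{-(\lambda+o(1))t}\quad\text{and}\quad p(t)\le e^{-\lambda t}.$$
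Duality and additivity give $\mathbb P(\tau_N>t)\le ne^{-\lambda t}$, so
$$\mathbb E(\tau_N-\lambda^{-1}\log n)^+\le1/\lambda.\tag{7}$$

Now fix $\varepsilon\in(0,1)$, and take $t=(1-\varepsilon)\lambda^{-1}\log n$ and $k=\lceil\log^2n\rceil$. For $\zeta^{\{0\}}$ to leave $\Lambda_k$ by time $t$, some walk of $k$ steps from the origin must carry spike marks at increasing times. This has probability at most $(2dt)^k/k!\le1/n$ for large $n$.

The process restricted to $\Lambda_k$ is therefore alive at time $t$ with probability at least $n^{-1+\varepsilon/2}$ for large $n$. The cube $Q_N$ contains $n^{1-o(1)}$ disjoint translates of $\Lambda_k$, so $\mathbb P(\tau_N>t)\to1$. Together with (7), this gives $\tau_N/\log n\to1/\lambda$ in $L^1$. ∎

## 7. Proof of Theorem 2(b)

Fix $\gamma<\gamma_c(1)$. By (3), we may assume that $n$ is large. Following an idea of [SV1], we find a segment or a star in which the process and its dual both spend most of their time. We then apply Lemma 2 to that subgraph.

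### Step 1: the subgraph

We construct a connected subgraph $K$ and numbers $u,v,a$ such that
$$|K|,u,v\le CD,\qquad\delta_K(u)\ge c,\qquad a\ge c,$$
and such that, with $w=16v/a$, the following holds.

$(*)$ From any nonempty initial set, each of $\xi$ and $\zeta$ meets $K$ at all times in $[v,v+w]$ with probability at least $a$.

*Case $D\ge D_0$.* The constant $D_0\ge N_0$ is chosen below. Let $K$ be a geodesic with $D+1$ vertices. Proposition 6 with $d=1$ supplies $u$.

Fix $o\in K$ and an initially occupied site $x$. Restrict the process to a geodesic from $x$ to $o$. Apply Proposition 6 if this geodesic has at least $N_0$ vertices, and (1) otherwise. For either process, $o$ is then occupied with probability at least $c$ at a deterministic time at most $v:=CD$.

By Proposition 6, the process restarted from $o$ and restricted to $K$ lives for a further time $e^{cD}$ with probability at least $c$. Let $a$ be the product of these two lower bounds. These constants do not depend on $D_0$. Fix $D_0$ such that $e^{cD}\ge v+w$ for all $D\ge D_0$. This proves $(*)$, and it also shows that $\mu_G\ge ce^{cD}$.

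*Case $D<D_0$.* Put $v=D_0$ and $a=\frac12e^{-(1+\gamma)v}$. Choose an integer $k$ with
$$\big(1-e^{-(1+\gamma)(w+1)}\big)^k\le\tfrac12 .$$
Since $n$ is large and $D<D_0$, some vertex $o$ has degree at least $k$. Let $K$ be a star with centre $o$ and $k$ leaves, and put $u=2$. Then (1) bounds $\delta_K(u)$ below. It also shows that, for either process, $o$ is occupied at time $v-1$ with probability at least $e^{-(1+\gamma)(v-1)}$.

- For $\xi$, require that $o$ have exactly one mark in $(v-1,v]$, a spike mark, and that some leaf have no mark in $(v-1,v+w]$.
- For $\zeta$, require that $o$ have no mark in $(v-1,v]$, and that some leaf have exactly one mark in $(v-1,v+w]$, a spike mark before time $v$.

Each requirement has probability at least $\frac12e^{-(1+\gamma)}$ and keeps a leaf occupied throughout $[v,v+w]$. This proves $(*)$.

In both cases, $D\le C\mu_G^{1/12}$.

### Step 2: time spent away from $K$

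For either process, divide time into consecutive trials. A trial first runs for time $v$. It then continues until the process is disjoint from $K$, or until a further time $w$ has passed. In the latter case the trial is a *success*. Trials started after extinction are declared successes.

By $(*)$ and the strong Markov property, the number of successes in the first $j$ trials stochastically dominates $\mathrm{Bin}(j,a)$. In each trial the process is disjoint from $K$ for a time at most $v$.

Let $T\ge4\max(u,v)$ and $j=\lfloor T/(4v)\rfloor\ge T/(8v)$. Suppose the process is alive at time $T$ and has been disjoint from $K$ for a total time greater than $T/4$. Then the first $j$ trials are complete by time $T$, and at most $T/w\le aj/2$ of them are successes. By Chebyshev's inequality, this has probability at most $4/(aj)\le32v/(aT)$.

### Step 3: conclusion

Apply Step 2 to $s\mapsto\Phi_{0,s}(A)$ and to $s\mapsto\Psi_{T-s,T}(B)$. On $\mathrm{Miss}_T(A,B)$, outside an event of probability at most $64v/(aT)$, the event $H_s$ holds for a set of $s\in[0,T-u]$ of measure at least
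$$T-u-T/2\ge T/4.$$
Lemma 2 therefore gives
$$b(T)\le\frac{64v}{aT}+\frac{4C_0u}{\delta_K(u)}\sqrt{\frac{|K|}{T}}\le\frac{CD^{3/2}}{\sqrt T}.$$
After increasing $C$, the bound $b(T)\le CD^{3/2}/\sqrt T$ holds trivially for $T<4\max(u,v)$ as well.

Lemma 1 with $T=D\mu_G^{2/3}$ now yields
$$\rho_G\le CD\mu_G^{-1/3}\le C\mu_G^{-1/4}.$$
By (3), $\mu_G\to\infty$ as $n\to\infty$. ∎

## 8. Proof of Theorem 3

The duality above is not available for general $\phi$. We instead find a state that can be reached with probability at least $e^{-C_2n}$, with $C_2$ independent of $\gamma$. For small $\gamma$, extinction is much less likely than a return to this state.

Assume that $\gamma\le1$ and that $n$ is large. Give each vertex leak marks at rate $\gamma$ and *sure marks* at rate $\alpha$. An active neuron spikes at its sure marks, and also makes *extra spikes* at rate $\phi(X(x))-\alpha$.

Write $\|X\|=\sum_xX(x)$. The total spike rate is at most $\beta\|X\|$, and each spike increases $\|X\|$ by at most $\Delta$. Comparison with a linear birth process gives non-explosion and finite moments.

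### Step 1: covered edges

Call an edge *covered* if it has an active endpoint. A spike never uncovers an edge. When an endpoint of an edge $e$ spikes, every edge sharing a vertex with $e$ becomes covered.

Let $e_1,\dots,e_m$ be the successive edges of a walk that traverses every edge exactly twice. Then $n\le m\le\Delta n$. Put $s=\gamma^{-1/2}$. Declare $(i,k)$ open if, during $(ks,(k+1)s]$, both endpoints of $e_i$ have a sure mark and no vertex within distance one of $e_i$ has a leak mark.

If $e_i$ is covered at time $ks$ and $(i,k)$ is open, then each $e_j$ with $|j-i|\le1$ is covered at time $(k+1)s$. So if the initial wet sites correspond to covered edges, all wet sites do.

A site is closed with probability at most $2e^{-\alpha s}+2\Delta\gamma s$. It shares marks with at most $J=J(\Delta)$ sites, itself included. Thus (5) holds with
$$\varepsilon=(2e^{-\alpha s}+2\Delta\gamma s)^{1/J},$$
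which tends to $0$ with $\gamma$. Assume $\varepsilon\le\varepsilon_0$ and put $\eta=4\varepsilon^{1/24}$. By Lemma 4(ii), from any state in which all edges are covered, the extinction time $\tau$ satisfies
$$\mathbb P(\tau\le t)\le4t\eta^n\qquad(t\ge1).\tag{8}$$

### Step 2: a regeneration state

Properly colour $G$ with colours $1,\dots,\Delta+1$. Let $X^*(x)$ be the number of neighbours of $x$ whose colour is larger than that of $x$. All edges are covered in $X^*$.

Put $M=4m+1$ and $t_0=Ms+2$. We claim that, from every nonzero state,
$$\mathbb P(X_{t_0}=X^*)\ge e^{-C_2n},\qquad C_2=C_2(\alpha,\beta,\Delta)>0.\tag{9}$$

Some edge is initially covered. By Lemma 4(i), each site of row $M$ is wet with probability at least $1/2$. These events are increasing in the sure marks and decreasing in the leak marks. By Harris–FKG, all edges are covered at time $Ms$ with probability at least $2^{-m}$.

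Require that there be no leak marks during the next two units of time. This has probability at least $e^{-2n}$ and keeps all edges covered.

The first of these two units is needed only when $\alpha k\le\phi(k)\le\beta k$. In that case, for the dynamics without leaks, $y(t)=\mathbb E\|X_t\|$ satisfies
$$y'=\mathbb E\sum_x\phi(X_t(x))\big(\deg x-X_t(x)\big)\le\beta\Delta y-\alpha y^2/n .$$
Hence $y\le Cn$ after one unit of time, whatever its initial value. So $\|X\|\le2Cn$ at time $Ms+1$ with conditional probability at least $1/2$.

Divide the last unit of time into $2(\Delta+1)$ equal slots, labelled $1,\dots,\Delta+1,1,\dots,\Delta+1$. Require each vertex to have exactly two sure marks, one in each slot of its colour. Require also that no extra spike occur. Along such a trajectory the total rate of extra spikes is at most $Cn$, under either hypothesis on $\phi$. These requirements therefore have probability at least $e^{-Cn}$.

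On this event, every vertex $x$ spikes at its second mark. Indeed, just after its first mark $x$ is inactive. All edges are covered, so every neighbour of $x$ is then active. Each neighbour has a mark before the second mark of $x$, and so reactivates $x$.

After the second mark of $x$, exactly its neighbours of larger colour spike, once each. The final state is thus $X^*$, which proves (9).

### Step 3: the exponential law

Choose $\gamma_0\le1$ such that $\gamma<\gamma_0$ implies $\varepsilon\le\varepsilon_0$ and $\eta\le e^{-7C_2}$. Fix such a $\gamma$. Then $t_0=O(n)$.

Let $\sigma$ be the first positive multiple of $t_0$ at which the state is $0$ or $X^*$, and put $\theta=t_0e^{C_2n}$. By (9), from any initial state,
$$\mathbb E\sigma\le\theta,\qquad \mathbb E\sigma^2\le2\theta^2.$$
From any state in which all edges are covered, (8) gives
$$\mathbb P(X_\sigma=0)\le\mathbb P(\tau\le\theta^4)+\mathbb P(\sigma>\theta^4)\le4\theta^4\eta^n+\theta^{-3}=o(\theta^{-2}).\tag{10}$$

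Start from $X^*$, and put $q=\mathbb P(X_\sigma=0)>0$ and $\bar\sigma=\mathbb E\sigma\ge t_0$. The trajectory splits into independent, identically distributed cycles. The index $\nu$ of the first cycle ending at $0$ is geometric with parameter $q$. The total length $\tau'$ of the first $\nu$ cycles satisfies $0\le\tau'-\tau\le t_0$. Wald's identities give
$$\mathbb E\tau'=\bar\sigma/q,\qquad\mathbb E(\tau'-\nu\bar\sigma)^2=\operatorname{Var}(\sigma)/q\le2\theta^2/q .$$
By (10),
$$\big\|\tau'/\mathbb E\tau'-q\nu\big\|_2\le\theta\sqrt{2q}\to0.$$
Since $q\to0$, the variable $q\nu$ converges in law to $\mathrm{Exp}(1)$. Also $t_0/\mathbb E\tau'\le q\to0$. This proves the exponential law for the process started from $X^*$.

Starting with all potentials equal to $1$ adds one initial cycle. Its mean length is at most $\theta=o(1/q)$. By (10), it ends at $X^*$ with probability tending to $1$. It therefore changes neither the asymptotic mean nor the limit law. ∎
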